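\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded weight modules over Witt superalgebras]{Bounded weight modules over
Witt superalgebras via Casimir operators of $\mathfrak{sl}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_{m,n}$ be the Lie superalgebra of polynomial vector fields on $\C^{m|n}$.
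L\"u and Xue proved that every non-trivial simple bounded weight $W_{m,n}$-module is
a quotient of a tensor module $F(P,L(V_1\otimes V_2))$. We give a short
self-contained proof of their theorem for all $m$ and $n$. The quadratic identities
on which the theorem rests are deduced from a relation among the Casimir operators of
a triple tensor product of $\mathfrak{sl}_2$-modules. This replaces both Mathieu's
classification for $W_{1,0}$ and the commutator calculations that lead from $W_{1,0}$
to $W_{m,n}$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$, and $\Z_+=\{0,1,2,\dots\}$, $\N=\{1,2,\dots\}$. Modules over
superalgebras, and their submodules, are $\Z_2$-graded. Brackets and tensor products
obey the sign rule. We fix $m,n\in\Z_+$, not both zero, and write $e_a$ for the $a$-th
coordinate vector of $\C^{m+n}$.

Let $A=A_{m,n}$ be the free supercommutative algebra on even generators
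$t_1,\dots,t_m$ and odd generators $\xi_1,\dots,\xi_n$. Its superderivations form the
Witt superalgebra $W=W_{m,n}$. A weight module is called bounded if its weight
multiplicities have a common finite bound.

The simple bounded modules were determined by O.~Mathieu \cite{Ma} for $W_{1,0}$, by
A.~Cavaness and D.~Grantcharov \cite{CG} for $W_{2,0}$, and by Y.~Xue and R.~L\"u
\cite{XL} for $W_{m,0}$. For $W_{0,n}$ see \cite{DMP}. L\"u and Xue \cite{LX} then
settled the general case by showing that every non-trivial simple bounded $W$-module is
a quotient of a tensor module $F(P,L(V_1\otimes V_2))$. The classifications in
\cite{GS,CLX} build on these papers.

The proof in \cite{LX} uses the $A$-cover of Y.~Billig and V.~Futorny \cite{BF}. Its
hard part is to show that a bounded module is annihilated, for some $r$, by all the
differentiators
\begin{equation}\label{omega}
\omega^{r}_j(X,Y)=\sum_{i=0}^r(-1)^i\binom ri\,(t_j^{r-i}X)\cdot(t_j^iY)\in U(W),
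\qquad X,Y\in W,\ 1\le j\le m.
\end{equation}
For simple $W_{1,0}$-modules this is read off from Mathieu's classification. An
identity from \cite{BF} extends it to modules of finite length, and two long series of
commutator calculations carry it to $W_{m,0}$ in \cite{XL} and to $W_{m,n}$ in
\cite{LX}. The recent paper \cite{HL} on vector fields of constant divergence also
proceeds by commutators from the case of smallest rank.

Here we prove the vanishing of \eqref{omega} directly, for all $X$ and $Y$ by one
argument. The idea is to restrict to a copy of $\mathfrak{sl}_2$ and to consider the
map $X\otimes Y\otimes v\mapsto XYv$. It factors through $Y\otimes v\mapsto Yv$, so by
boundedness it kills a polynomial in the Casimir operator of the second and third
factors. Up to the term $[X,Y]v$ it also factors through $X\otimes v\mapsto Xv$, so the
same holds for the first and third factors. Invariant theory then produces a polynomial
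in the Casimir operator of the first two factors. The basic differentiators are
eigenvectors of that operator with distinct eigenvalues, so almost all of them act as
zero. Apart from the PBW theorem and textbook facts on $\mathfrak{sl}_2$, the only
result we quote is the classical description of the $SO_3$-invariants of three vectors.

As far as we know this argument is new, but its ingredients are not. The algebra of
intermediate Casimir operators in $U(\mathfrak{sl}_2)^{\otimes3}$ is a quotient of the
Racah algebra, and its description by invariant theory is well known, see \cite{CGPV}.
The $\mathfrak{sl}_2$-structure of quadratic elements of $U(W_{1,0})$ is used in
\cite{CoG} to study annihilators of tensor density modules. Lemma \ref{generate} is an
elementary relative of the results of \cite{FF,FKK} on tensor products of such modules.
The overall plan, through $AW$-modules and the $A$-cover, is that of \cite{BF,XL,LX}.
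We include short proofs of these steps as well.

Section 2 contains the definitions and three lemmas on finite-dimensional Lie
(super)algebras. Simple bounded $AW$-modules are described in Section 3. In Section 4 we
prove that the differentiators vanish (Theorem \ref{vanish}) and deduce the theorem of
L\"u and Xue (Theorem \ref{main}).

\section{Preliminaries}

Put $(x_1,\dots,x_{m+n})=(t_1,\dots,t_m,\xi_1,\dots,\xi_n)$ and $\p_a=\p/\p x_a$. We
write $|v|$ for the parity of $v$ and $\Pi$ for the change of parity. Let $\Delta$ be
the span of the $\p_a$, and let $\m\subset A$ be the ideal generated by the $x_a$. Then
$W=A\Delta$, and $x_a\p_b\mapsto E_{ab}$ identifies $\m\Delta/\m^2\Delta$ with
$\g=\gl(m,n)$. The Weyl superalgebra $\K=\K_{m,n}$ has generators $x_a,\p_a$ and
relations $[x_a,x_b]=[\p_a,\p_b]=0$, $[\p_a,x_b]=\delta_{ab}$.

Weights of modules over $W$, $\K$ and $\g$ are taken with respect to the elements
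$x_a\p_a\in W$, $d_a=x_a\p_a\in\K$ and $E_{aa}\in\g$ respectively, and are viewed as
vectors in $\C^{m+n}$. In $\K$ we have, for $i\le m$,
\begin{equation}\label{weyl}
t_i^k\p_i^k=d_i(d_i-1)\cdots(d_i-k+1),\qquad \p_i^kt_i^k=(d_i+1)\cdots(d_i+k).
\end{equation}
In particular, the part of $\K$ of adjoint weight zero is generated by
$d_1,\dots,d_{m+n}$.

An \emph{$AW$-module} is a module over both the unital algebra $A$ and the Lie
superalgebra $W$ on which $[X,f]=X(f)$ for all $X\in W$, $f\in A$. Given a $\K$-module
$P$ and a $\g$-module $M$, the \emph{tensor module} $F(P,M)$ is the $AW$-module
$P\otimes M$ on which $f\in A$ acts as $f\otimes1$ and $f\p_b\in W$ acts as
\begin{equation}\label{tensor}
f\p_b\otimes1+\sum_a(-1)^{|x_a|(|f|+1)}\p_a(f)\otimes E_{ab}.
\end{equation}

The eigenspaces of $\operatorname{ad}\zeta$, where $\zeta=E_{11}+\dots+E_{mm}$, give a
grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_0=\gl_m\oplus\gl_n$. Let $S$ be a
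purely even simple weight $\g_0$-module, and let $\g_1$ act on it by zero. In the Kac
module $U(\g)\otimes_{U(\g_0\oplus\g_1)}S=\Lambda(\g_{-1})\otimes S$, the subspace $S$
is an eigenspace of $\zeta$, and every proper submodule lies in the sum of the other
eigenspaces. So the Kac module has a unique simple quotient, denoted by $L(S)$. The next
lemma is an easy case of the description of simple $\g$-modules in \cite{CM}.

\begin{lemma}\label{kac}
Let $M$ be a simple weight $\g$-module which is bounded as a $\gl_n$-module. Then $M$ or
$\Pi M$ is isomorphic to $L(V_1\otimes V_2)$, with $V_1$ a finite-dimensional simple
$\gl_m$-module and $V_2$ a simple bounded $\gl_n$-module.
\end{lemma}

\begin{proof}
We have $M=\Lambda(\g_{-1})\Lambda(\g_1)U(\g_0)w$ for a homogeneous weight vector $w$.
So $\zeta$ has finitely many eigenvalues on $M$, all congruent modulo $\Z$. Its top
eigenspace $S$ is killed by $\g_1$. If $S'\subset S$ is a nonzero $\g_0$-submodule, then
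$M=\Lambda(\g_{-1})S'$, whence $S'=S$. Thus $S$ is simple. In particular it has only one
parity, which we may assume to be even, and then $M\cong L(S)$.

The $\gl_n$-weight spaces of $S$ are finite-dimensional $\gl_m$-modules, so $S$ contains
a finite-dimensional simple $\gl_m$-module $V_1$. Put $V_2=\Hom_{\gl_m}(V_1,S)$. The
evaluation map $V_1\otimes V_2\to S$ is injective by Schur's lemma and surjective by the
simplicity of $S$. Hence $V_2$ is a simple bounded $\gl_n$-module.
\end{proof}

We realize $\mathfrak{sl}_2$ as $\s=\Span\{\p,t\p,t^2\p\}\subset\C[t]\p$, where
$\p=d/dt$. Its Casimir element is
\[
C=(t\p)\cdot(t\p)-t\p-(t^2\p)\cdot\p\in U(\s).
\]

\begin{lemma}\label{algebraic}
Let $M$ be an $\s$-module on which $t\p$ is diagonalizable, with eigenvalues in one
coset $\lambda+\Z$ and multiplicities at most $N$. Then $p(C)M=0$ for some monic
polynomial $p$ of degree $3N$.
\end{lemma}

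\begin{proof}
On a simple subquotient of $M$, the element $C$ acts by a scalar and the eigenvalues of
$t\p$ form an unbroken string. An infinite string contains $\lambda+k$ for all large $k$,
or $\lambda-k$ for all large $k$. A finite string is symmetric about $0$, so it contains
whichever of $0$ and $\frac12$ lies in $\lambda+\Z$. In a finite filtration of $M$, at
most $N$ factors can have a simple subquotient of a given one of these three kinds. So
$M$ has length at most $3N$, and the claim follows.
\end{proof}

Filter $U(\s)^{\otimes3}$ by total PBW degree. Let $R_k$ be the space of elements of
degree at most $k$ that commute with the diagonal copy of $\s$. For
$\varnothing\ne I\subset\{1,2,3\}$, let $C_I\in R_2$ be the image of $C$ when $\s$ is
embedded diagonally in the factors indexed by $I$. We abbreviate $\{1,3\}$ to $13$, and
so on. Let
\[
\mathcal I=\{1,\ 2,\ 3,\ 13,\ 23,\ 123\}
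\]
be the set of all such $I$ other than $12$.

\begin{lemma}\label{casimir}
Let $p$ be a monic polynomial of degree $\delta\ge1$, and put $\ell=2\delta^6$. There are
a nonzero polynomial $q$ of degree at most $\ell$ and elements $u_I\in R_{2\ell-2\delta}$
such that
\[
q(C_{12})=\sum_{I\in\mathcal I}p(C_I)\,u_I .
\]
\end{lemma}

\begin{proof}
The symbol of $C$ is a nondegenerate quadratic form $Q$ on $\s^*\cong\C^3$, and $\s$ acts
on $\s^*$ as $\mathfrak{so}(Q)$. So the symbol of an element of $R_k$ is an
$SO_3$-invariant polynomial in three vectors $v_1,v_2,v_3\in\C^3$. By the first
fundamental theorem \cite[Theorem 2.9.A]{We}, the algebra of these invariants is
generated by the six scalar products $(v_i,v_j)$ and by $\det(v_1,v_2,v_3)$. The square
of the determinant is the Gram determinant of the scalar products.

The symbol of $C_I$ is $Q(\sum_{i\in I}v_i)$, and the six symbols with $I\in\mathcal I$
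have the same linear span as the six scalar products. The determinant is the symbol of an
invariant tensor $\Theta\in\s\otimes\s\otimes\s$. Hence $R_k$ is spanned by the ordered
monomials
\[
\Big(\prod_{I\in\mathcal I}C_I^{a_I}\Big)\Theta^{\varepsilon},\qquad
\varepsilon\in\{0,1\},\quad 2\sum_Ia_I+3\varepsilon\le k .
\]
If some $a_I\ge\delta$, such a monomial lies in $p(C_I)R_{k-2\delta}+R_{k-1}$, because
symbols commute. By induction on the degree, the space
$R_{2\ell}\big/\sum_{I\in\mathcal I}p(C_I)R_{2\ell-2\delta}$ is spanned by monomials with
all $a_I<\delta$. Its dimension is therefore at most $\ell$, and the images of
$1,C_{12},\dots,C_{12}^{\ell}$ in it are linearly dependent.
\end{proof}

\section{Simple bounded $AW$-modules}

The following lemma is the part we need of the tensor product decomposition found in
\cite{XL,BIN} for $n=0$ and in \cite{LX} in general. We obtain it from a change of
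variables, familiar from the theory of jets. Below, $x'$ and $y$ are further copies of
the variables $x=(x_a)$.

\begin{lemma}\label{taylor}
Let $V$ be an $AW$-module with $W$-action $\rho$, and let $\K$ act on $V$ through $A$ and
the $\rho(\p_a)$. There is a representation $\sigma$ of $\m\Delta$ on $V$ which
supercommutes with $\K$ and satisfies
\begin{equation}\label{expand}
\rho(f\p_b)=f\rho(\p_b)+\sum_kf_k\,\sigma(g_k\p_b)
\end{equation}
whenever $f(x+y)=f(x)+\sum_kf_k(x)g_k(y)$ with $f,f_k\in A$ and $g_k\in\m$.
\end{lemma}

\begin{proof}
Extend $\rho$ to $A\otimes W$ by $\rho(f\otimes X)=f\rho(X)$. The Leibniz rule shows that
this map takes the bracket
\[
[f\otimes X,g\otimes Y]=fX(g)\otimes Y-(-1)^{|fX||gY|}gY(f)\otimes X
+(-1)^{|X||g|}fg\otimes[X,Y]
\]
to the supercommutator in $\End V$. The bracket does not depend on $V$, so we may compute
it in any $AW$-module for which the extended map is injective.

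Take $A\otimes A$, with variables $x$ in the first factor and $x'$ in the second. Let $W$
act diagonally and let $A$ act on the first factor. Call the extended map $\rho_0$. An
element of $A\otimes W$ is a sum of terms $G(x,x')\p_b$, and $\rho_0(G\p_b)$ is the
derivation that sends $x_b$ to $G(x,x)$, sends $x'_b$ to $G(x,x')$, and kills the other
generators. So $\rho_0$ is injective. In the variables $x$ and $y=x'-x$,
\[
\rho_0(G\p_b)=G(x,x)\frac{\p}{\p x_b}+\big(G(x,x+y)-G(x,x)\big)\frac{\p}{\p y_b}.
\]
In particular $\rho_0(1\otimes\p_a)=\p/\p x_a$, and
$\rho_0(g(x'-x)\p_b)=g(y)\,\p/\p y_b$ for $g\in\m$. Therefore the map
$\m\Delta\to A\otimes W$, $g\p_b\mapsto g(x'-x)\p_b$, preserves brackets, and its image
has zero bracket with every $1\otimes\p_a$.

It follows that $\sigma(g\p_b)=\rho(g(x'-x)\p_b)$ defines a representation on $V$ that
supercommutes with the $\rho(\p_a)$. It supercommutes with $A$ because
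$[\rho(G\p_b),f]=G(x,x)\p_b(f)$. Finally, \eqref{expand} results from applying $\rho$ to
$f(x')\p_b=f(x+y)\p_b$.
\end{proof}

\begin{theorem}\label{AW}
Every simple bounded $AW$-module $V$ is a quotient of some $F(P,L(V_1\otimes V_2))$, with
$P$ a simple weight $\K$-module, $V_1$ a finite-dimensional simple $\gl_m$-module and
$V_2$ a simple bounded $\gl_n$-module.
\end{theorem}

\begin{proof}
By Lemma \ref{taylor}, $V$ is a simple $\K\otimes U(\m\Delta)$-module. Write
$E_{ab}=\sigma(x_a\p_b)$, so that $\rho(x_a\p_a)=d_a+E_{aa}$. The even operators $d_a$
and $E_{aa}$ all commute and preserve the finite-dimensional weight spaces of $V$. So
they have a common homogeneous eigenvector $v$. Since $v$ generates $V$, they are
diagonalizable on $V$. If $\sum_aE_{aa}$ has eigenvalue $c$ on $v$, then its eigenvalues
on $V$ lie in $c+\Z_+$, and those on the submodule $\sigma(\m^2\Delta)V$ lie in $c+\N$.
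This submodule misses $v$, so it is zero. Thus $V$ is a simple $\K\otimes U(\g)$-module.
The part of $f(x+y)$ that is linear in $y$ is $\sum_ay_a\p_a(f)$, so \eqref{expand}
reduces to \eqref{tensor}.

Let $\nu$ be the $\K$-weight of $v$, and let $M\subset V$ be the whole $\K$-weight space
of weight $\nu$. It is a weight $\g$-module. If $M'\subset M$ is a nonzero submodule,
then $\K M'=V$, and taking components of $\K$-weight $\nu$ gives $M'=M$. So $M$ is
simple. The weight $\K$-module $\tilde P=\K/\sum_a\K(d_a-\nu_a)$ is generated by
$\tilde P_\nu=\C\bar1$, and $u\bar1\otimes w\mapsto uw$ is a surjective
$\K\otimes U(\g)$-homomorphism $\tilde P\otimes M\to V$. The sum $P'$ of all proper
submodules of $\tilde P$ has $P'_\nu=0$, so $P=\tilde P/P'$ is simple. The image of
$P'\otimes M$ is a submodule of $V$ that meets $M$ trivially, so it is zero. Hence $V$ is
a quotient of $F(P,M)$.

Since $F(P,\Pi M)\cong F(\Pi P,M)$, it remains by Lemma \ref{kac} to show that $M$ is
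bounded over $\gl_n$. For $i\le m$ put $(\tau_i,\epsilon_i)=(\p_i,-1)$ if $\nu_i\in-\N$,
and $(\tau_i,\epsilon_i)=(t_i,1)$ otherwise. By \eqref{weyl}, each monomial
$\tau^\gamma\in\K$, $\gamma\in\Z_+^m$, is injective on $M$. Fix $\mu\in\C^n$ and take
finitely many distinct weights $(\beta,\mu)$ of $M$. As $M$ is simple, the $\beta$ are
congruent modulo $\Z^m$. So we can choose $\gamma(\beta)\in\Z_+^m$ such that
$\beta_i+\epsilon_i\gamma(\beta)_i$ is independent of $\beta$ for every $i$. The spaces
$\tau^{\gamma(\beta)}M_{(\beta,\mu)}$ then lie in a single $W$-weight space of $V$. Their
sum is direct, because their $\g$-weights differ. Thus
$\sum_\beta\dim M_{(\beta,\mu)}$ is at most the largest weight multiplicity of $V$.
\end{proof}

\section{Classification of simple bounded $W$-modules}

For $\mu,\nu\in\{0,-1\}$, let $T_{\mu,\nu}$ be the $\C[t]\p$-module $\C[t,s]$ on which
$t^{i+1}\p$ acts by
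\[
D_i=t^{i+1}\frac{\p}{\p t}+s^{i+1}\frac{\p}{\p s}+(i+1)(\mu t^i+\nu s^i),\qquad i\ge-1.
\]
Put $z=t-s$. Then $D_{-1}z^k=0$ and $D_0z^k=(k+\mu+\nu)z^k$, so
\begin{equation}\label{eigen}
Cz^k=c_kz^k,\qquad c_k=(k+\mu+\nu)(k+\mu+\nu-1).
\end{equation}
The numbers $c_k$ with $k\ge3$ are pairwise distinct.

\begin{lemma}\label{generate}
There is an integer $k_0\ge3$ with the following property. If $k\ge k_0$, then any
submodule of $T_{\mu,\nu}$ that contains $z^k$ and $z^{k+1}$ contains $z^k\C[t,s]$.
\end{lemma}

\begin{proof}
We have
\[
D_1z^k=\big(k(t+s)+2\mu t+2\nu s\big)z^k,\qquad
D_2z^k=\big(k(t^2+ts+s^2)+3\mu t^2+3\nu s^2\big)z^k.
\]
So, as $k\to\infty$, the three quadratic forms
\[
\frac{D_1^2z^k}{k^2z^k},\qquad \frac{D_1z^{k+1}}{kz^k},\qquad \frac{D_2z^k}{kz^k}
\]
tend to the linearly independent forms $(t+s)^2$, $t^2-s^2$ and $t^2+ts+s^2$. Choose
$k_0\ge3$ so that they are independent for all $k\ge k_0$ and all four pairs $(\mu,\nu)$.
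Then $z^2$ lies in their span, so a submodule containing $z^k$ and $z^{k+1}$ contains
$z^{k+2}$. By induction it contains $z^l$ for every $l\ge k$.

Next, $D_1$ preserves the ideal $(z^{l+1})$, and
$D_1(t^az^l)\equiv(a+2l+2\mu+2\nu)\,t^{a+1}z^l$ modulo this ideal. For $l\ge3$ the
homogeneous polynomial $D_1^az^l$ is therefore congruent to a nonzero multiple of
$t^az^l$. By triangularity in each degree, the $D_1^az^l$ with $a\ge0$ and $l\ge k$ span
$z^k\C[t,s]$.
\end{proof}

\begin{theorem}\label{vanish}
For every $N\in\N$ there is an $r\in\N$ such that the elements $\omega_j^r(X,Y)$, for all
$X,Y\in W$ and $1\le j\le m$, annihilate every weight $W$-module $V$ whose multiplicities
are at most $N$.
\end{theorem}

\begin{proof}
Put $\delta=18N$, $\ell=2\delta^6$, $k_1=\max\{k_0,2\ell+2\}$ and $r=k_1+2\ell$. Fix $j$
and write $t=t_j$, $\p=\p_j$, so that $\s\subset\C[t]\p\subset W$. Over $\C[t]\p$, the
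module $V$ is the sum of the submodules $V[\lambda]=\bigoplus_{k\in\Z}V_{\lambda+ke_j}$.
Likewise $W$ is the sum of the submodules $\C[t]X_0$, where $X_0=f\p_a$ and $f$ is a
monomial not involving $t$. Indeed,
\[
[t^{i+1}\p,\,t^kX_0]=\big(k+(i+1)\mu\big)t^{k+i}X_0,
\]
where $\mu=-1$ if $a=j$ and $\mu=0$ otherwise.

Fix $\lambda$ and two such fields $X_0,Y_0$, of weights $\alpha,\beta$. Identify
$\C[t]X_0\otimes\C[t]Y_0$ with the appropriate module $T=T_{\mu,\nu}$ by
$t^aX_0\otimes t^bY_0\mapsto t^as^b$. Define $\C[t]\p$-homomorphisms
$\varphi,\varphi':T\otimes V[\lambda]\to V[\lambda+\alpha+\beta]$ by
\[
\varphi(X\otimes Y\otimes v)=X(Yv),\qquad
\varphi'(X\otimes Y\otimes v)=(-1)^{|X||Y|}Y(Xv).
\]
Then $T'=\{G\in T\mid\varphi(G\otimes V[\lambda])=0\}$ is a submodule of $T$. Since
\[
\omega_j^r(t^aX_0,t^bY_0)\,v=\varphi(t^as^bz^r\otimes v),
\]
it suffices to prove that $z^r\C[t,s]\subset T'$.

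We first compare $\varphi$ and $\varphi'$. Their difference sends $X\otimes Y\otimes v$
to $[X,Y]v$, and
\[
[t^aX_0,t^bY_0]=t^{a+b}[X_0,Y_0]+b\,t^{a+b-1}X_0(t)Y_0
-(-1)^{|X_0||Y_0|}a\,t^{a+b-1}Y_0(t)X_0 .
\]
Thus $(\varphi-\varphi')(G\otimes v)$ depends on $G$ only through the restrictions of $G$
and of its first derivatives to $s=t$. In particular,
\begin{equation}\label{local}
(\varphi-\varphi')\big(z^2\C[t,s]\otimes V[\lambda]\big)=0 .
\end{equation}

By Lemma \ref{algebraic}, there is a monic polynomial $p$ of degree $\delta$ such that
$p(C)$ kills the six $\s$-modules
\[
\C[t]X_0,\quad \C[t]Y_0,\quad V[\lambda],\quad V[\lambda+\alpha],\quad
V[\lambda+\beta],\quad V[\lambda+\alpha+\beta].
\]
Let $U(\s)^{\otimes3}$ act on $\C[t]X_0\otimes\C[t]Y_0\otimes V[\lambda]$ factor by
factor. Then $p(C_1)$, $p(C_2)$ and $p(C_3)$ act as zero, and
$\varphi\circ p(C_{123})=p(C)\circ\varphi=0$. The map $\varphi$ factors through the
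$\s$-homomorphism $\C[t]Y_0\otimes V[\lambda]\to V[\lambda+\beta]$ on the last two
factors, so $\varphi\circ p(C_{23})=0$. In the same way $\varphi'\circ p(C_{13})=0$. With
$q$ and $u_I$ as in Lemma \ref{casimir}, we obtain
\begin{equation}\label{key}
\varphi\circ q(C_{12})=\varphi\circ p(C_{13})u_{13}
=(\varphi-\varphi')\circ p(C_{13})u_{13}.
\end{equation}

The element $p(C_{13})u_{13}$ has degree at most $2\ell$, and the first two copies of $\s$
act on $\C[t,s]$ by differential operators of order one. So this element maps
$z^{2\ell+2}\C[t,s]\otimes V[\lambda]$ into $z^2\C[t,s]\otimes V[\lambda]$. Now
\eqref{eigen}, \eqref{local} and \eqref{key} give
\[
q(c_k)\,\varphi(z^k\otimes v)=0\qquad\text{for all }k\ge k_1,\ v\in V[\lambda].
\]
As $q$ has at most $\ell$ roots, $z^k\in T'$ for all $k\ge k_1$ with at most $\ell$
exceptions. One of the $\ell+1$ disjoint pairs $\{k,k+1\}$, $k=k_1,k_1+2,\dots,r$,
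contains no exception. For this $k$, Lemma \ref{generate} yields
$T'\supset z^k\C[t,s]\supset z^r\C[t,s]$.
\end{proof}

We now recall the $A$-cover of a weight $W$-module $V$ from \cite{BF}. The tensor product
$W\otimes V$ is a weight $AW$-module, with $A$ acting on the first factor. The action map
$\theta:W\otimes V\to V$ is a $W$-homomorphism. Let $J=\{w\mid\theta(Aw)=0\}$ be the
largest $A$-submodule of $\Ker\theta$. The relation $[X,f]=X(f)$ shows that $J$ is stable
under $W$. The \emph{$A$-cover} of $V$ is the $AW$-module $\hat V=(W\otimes V)/J$. By
construction, the induced $W$-homomorphism $\hat\theta:\hat V\to V$ is nonzero on every
nonzero $AW$-submodule of $\hat V$.

\begin{lemma}\label{cover}
If $V$ is a bounded $W$-module with $WV=V$, then $\hat V$ is bounded.
\end{lemma}

\begin{proof}
Let $N$ bound the multiplicities of $V$, and take $r$ from Theorem \ref{vanish}. For
$X,Y\in W$, $v\in V$ and $j\le m$, the element
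\[
w=\sum_{i=0}^r(-1)^i\binom ri\,t_j^{r-i}X\otimes(t_j^iY)v
\]
lies in $J$, since $\theta(fw)=\omega_j^r(fX,Y)v=0$ for all $f\in A$. The vectors $Yv$
span $V$, so
\[
t_j^rX\otimes V\subset\sum_{i=0}^{r-1}t_j^iX\otimes V+J.
\]
Let $B\subset W$ be the finite-dimensional span of the monomial vector fields of degree
less than $r$ in each $t_j$. Induction on the degree gives $W\otimes V=B\otimes V+J$. So
the multiplicities of $\hat V$ are at most $N\dim B$.
\end{proof}

\begin{theorem}[L\"u--Xue]\label{main}
Every non-trivial simple bounded $W_{m,n}$-module $V$ is a quotient, as a
$W_{m,n}$-module, of a tensor module $F(P,L(V_1\otimes V_2))$. Here $P$ is a simple weight
$\K_{m,n}$-module, $V_1$ is a finite-dimensional simple $\gl_m$-module, and $V_2$ is a
simple bounded $\gl_n$-module.
\end{theorem}

\begin{proof}
Since $V$ is simple and non-trivial, $WV=V$. So $\hat V$ is nonzero, and it is bounded by
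Lemma \ref{cover}. Fix a weight $\lambda$ of $V$. Every nonzero $AW$-submodule $V'$ of
$\hat V$ is mapped onto $V$ by $\hat\theta$, and hence has $V'_\lambda\ne0$. Choose such a
$V'$ with $\dim V'_\lambda$ minimal, and replace it by the $AW$-submodule generated by
$V'_\lambda$. By minimality, any nonzero $AW$-submodule of $V'$ contains $V'_\lambda$, and
so equals $V'$. Thus $V'$ is a simple bounded $AW$-module that maps onto $V$, and Theorem
\ref{AW} completes the proof.
\end{proof}

Note that boundedness enters the proof of Theorem \ref{vanish} only through Lemma
\ref{algebraic}. The value of $r$ obtained there is very large, but only its existence is
used.

\end{document}
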